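\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The generalized Fuglede's conjecture fails in both directions]{The generalized Fuglede's conjecture fails in both directions for Cantor-Moran measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabardo and Lai conjectured that a compactly supported probability measure $\mu$ on $\R$ is spectral if and only if $\mu\ast\nu$ is normalized Lebesgue measure on a fundamental domain of a lattice for some probability measure $\nu$. An, Li and Zhang proved this for Cantor-Moran measures with integer ratios and consecutive digit sets. We show that both implications of the conjecture are false, and that neither hypothesis of their theorem can be removed. There is a spectral measure with digits $\{0,1\}$ and rational ratios for which no such $\nu$ exists. There is also a non-spectral Cantor-Moran measure with integer ratios for which $\nu$ does exist, with a fundamental domain arbitrarily close to $[0,1]$.
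\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R^d$. When $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$, one says that $\mu$ is {\it spectral} with {\it spectrum} $\Lambda$. Write $\LL_\Omega$ for normalized Lebesgue measure on a set $\Omega$. Fuglede \cite{F} conjectured that $\LL_\Omega$ is spectral exactly when $\Omega$ tiles $\R^d$ by translations. This is false for $d\ge3$ \cite{T,KM1,KM2} and, by recent work of Zhang \cite{Z}, for $d=2$.

Jorgensen and Pedersen \cite{JP} found singular continuous spectral measures, and Strichartz \cite{S} placed their example in a large family. For a finite set $A$, let $\delta_A$ be the uniform probability measure on $A$. Given ratios ${\bf b}=\{b_n\}$ larger than $1$ and finite digit sets ${\bf D}=\{\D_n\}$ in $\Z$, the associated {\it Cantor-Moran measure} is
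$$\mu_{{\bf b},{\bf D}}=\delta_{\frac1{b_1}\D_1}\ast\delta_{\frac1{b_1b_2}\D_2}\ast\delta_{\frac1{b_1b_2b_3}\D_3}\ast\cdots,$$
provided that this converges to a compactly supported measure.

A singular measure cannot tile in the usual sense. We call $\mu$ a {\it factor} if $\mu\ast\nu=\LL_\Omega$ for some Borel probability measure $\nu$ and some measurable fundamental domain $\Omega$ of a lattice in $\R$. Gabardo and Lai \cite{GL} proved that $\mu$ is spectral whenever $\mu\ast\nu=\LL_{[0,1]}$, and they proposed the following.

\medskip
{\bf Conjecture (Generalized Fuglede's Conjecture):} A compactly supported Borel probability measure on $\R$ is spectral if and only if it is a factor.
\medskip

Building on \cite{AH,DL,GL}, An, Li and Zhang confirmed it for consecutive digits.

\begin{theo}[\cite{ALZ}]\label{th1.1}
Suppose that the $b_n\ge2$ are integers and $\D_n=\{0,1,\ldots,N_n-1\}$ with $N_n\ge2$. Then $\mu_{{\bf b},{\bf D}}$ is spectral if and only if $\mu_{{\bf b},{\bf D}}\ast\nu=\LL_{[0,N_1/b_1]}$ for some probability measure $\nu$, if and only if $N_n\mid b_n$ for all $n\ge2$.
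\end{theo}

Spectrality has since been characterized for further classes with bounded digits. Wu and Xiao \cite{WX} treated equidifferent digit sets of a fixed prime size under a separation condition, and Cao, Deng and Li \cite{CDL} treated digit sets with two or three elements. To our knowledge, neither implication of the conjecture had been decided. We disprove both. Our first theorem shows that Theorem \ref{th1.1} does not extend to non-integer ratios, even if $\Omega$ may be any fundamental domain of any lattice.

\begin{theo}\label{th1.2}
There are rational numbers $\beta_n>1$ such that
$$\mu=\delta_{\frac1{\beta_1}\{0,1\}}\ast\delta_{\frac1{\beta_1\beta_2}\{0,1\}}\ast\delta_{\frac1{\beta_1\beta_2\beta_3}\{0,1\}}\ast\cdots$$
is a compactly supported spectral measure which is not a factor. The same measure can be written as $\mu_{{\bf b},{\bf D}}$ with even integers $b_n$ and digit sets $\D_n=\{0,t_n\}$, $t_n$ odd.
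\end{theo}

Our second theorem keeps the ratios integral and drops the assumption on the digits. It also shows that the theorem of Gabardo and Lai is destroyed by an arbitrarily small change of the interval. A pair $(b,\D)$ is {\it admissible} if $\delta_{\frac1b\D}$ has a spectrum in $\Z$.

\begin{theo}\label{th1.3}
For every $\eps>0$ there are integers $b_n\ge2$, digit sets ${\bf D}=\{\D_n\}$ and ${\bf C}=\{{\mathcal C}_n\}$, and a fundamental domain $\Omega$ of $\Z$ with $[\eps,1-\eps]\subset\Omega\subset[-\eps,1+\eps]$, such that
$$\mu_{{\bf b},{\bf D}}\ast\mu_{{\bf b},{\bf C}}=\LL_\Omega$$
and $\mu_{{\bf b},{\bf D}}$ is not spectral. Moreover, every $(b_n,\D_n)$ is admissible and $\D_n\oplus{\mathcal C}_n$ is a complete residue system modulo $b_n$.
\end{theo}

\begin{coro}
Both implications of the generalized Fuglede's conjecture are false, already for Cantor-Moran measures generated by admissible pairs.
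\end{coro}

In both examples every finite truncation of the convolution is spectral, and every iterated digit set $\D_n+b_n\D_{n-1}+\cdots+b_2\cdots b_n\D_1$ tiles $\Z$. The obstructions appear only in the limit.

Here is the idea. A spectrum $\Lambda$ gives a probability distribution $|\widehat\mu(\xi+\lambda)|^2$ on $\Lambda$, and a factorization gives a probability density proportional to $|\widehat{\one_\Omega}|^2$. We read a frequency one digit at a time, and design $\mu$ so that one of these distributions would have to lose mass at infinity while the other does not.

For Theorem \ref{th1.2}, the frequencies at which a tail of $\mu$ has a large Fourier transform meet every residue class, which is enough for a spectrum. However, they form a very thin set, and hypercontractivity prevents $\widehat{\one_\Omega}$ from concentrating there. This use of hypercontractivity is modelled on the integrality gap of Khot and Vishnoi \cite{KV} for unique games.

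For Theorem \ref{th1.3}, orthogonality forces certain digits of a frequency to be chosen locally, each as a function of one other digit. We then use a system of parity conditions that $\Omega$ can satisfy but no local choice can. It is the Greenberger--Horne--Zeilinger--Mermin paradox \cite{GHZ,M}, in the form on a six-cycle found in \cite{BCEEP,BGK}. We also borrow the shifting of columns from Szab\'o \cite{Sz} and the stacking of different tiling complements from Kolountzakis and Matolcsi \cite{KM1}.

Section 2 collects notation and known results. Theorems \ref{th1.2} and \ref{th1.3} are proved in Sections 3 and 4, which are independent of each other. Section 5 lists what remains open.

\section{Notations and Preliminaries}

\subsection{Spectral measures}
We write $e(t)=e^{2\pi it}$, $\E_N=\{0,\ldots,N-1\}$, $\|t\|$ for the distance from $t$ to $\Z$, and $|E|$ for Lebesgue measure. Identities between measurable sets hold up to null sets. Put $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. For a finite set $A$, let $m_A=\widehat{\delta_A}$, and let $\ZZ(A)$ be the real zero set of $m_A$.

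A set $A\subset\frac1b\Z$ is {\it $b$-complete} if it meets every class of $\frac1b\Z/\Z$ exactly once. In that case Parseval's identity gives
\begin{equation}\label{eq2.1}
\sum_{l\in\E_b}|m_A(x+l)|^2=1\qquad(x\in\R).
\end{equation}
A set $\Lambda$ is a {\it bi-zero set} of $\mu$ if $\widehat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. Put $Q_\Lambda(\xi)=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2$.

\begin{theo}[\cite{JP}]\label{th2.1}
Let $\mu$ be a compactly supported probability measure and $\Lambda$ a bi-zero set of $\mu$. Then $Q_\Lambda$ is real analytic and $Q_\Lambda\le1$. The set $\Lambda$ is a spectrum if and only if $Q_\Lambda\equiv1$.
\end{theo}

\subsection{Hypercontractivity}
Let $\T=\R/\Z$.

\begin{theo}[\cite{W}]
For $p>2$ and $r=(p-1)^{-1/2}$, the Poisson operator $e(nt)\mapsto r^{|n|}e(nt)$ is a contraction from $L^2(\T)$ to $L^p(\T)$.
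\end{theo}

By Minkowski's inequality, its tensor powers are contractions too. Taking $p=100$, we see that every trigonometric polynomial $f$ on $\T^d$ with frequencies in $\{n:\sum_j|n_j|\le R\}$ satisfies
\begin{equation}\label{eq2.2}
\|f\|_{100}\le10^R\|f\|_2 ,
\end{equation}
whatever the dimension $d$.

\subsection{Almost invariance}
For a probability measure $\rho$ on $\R$, let $\Delta_\rho(t)$ be the total variation norm of $\rho\ast\delta_t-\rho$. This is at most $2$, even and subadditive in $t$, and convex in $\rho$. Moreover,
$$\Delta_{\rho\ast\rho'}(t)\le\Delta_\rho(t),\qquad \Delta_{\delta_{t\E_q}}(t)\le\frac2q,\qquad\Delta_{\rho\ast\delta_{\{0,t\}}}(t)=\frac12\Delta_\rho(2t).$$

\section{Proof of Theorem \ref{th1.2}}

\subsection{A product of cosines}
For a function $\psi$ on $\Z_N=\Z/N\Z$, put $\widehat\psi(k)=\frac1N\sum_j\psi(j)e(-jk/N)$.

\begin{lem}\label{lem3.1}
For each $0<\eps<1$ there is a constant $C_\eps$ with the following property. For every integer $M\ge2$ there are a multiple $N$ of $M$ and positive numbers $\theta_1,\ldots,\theta_T\in\frac1N\Z$, not necessarily distinct, such that $w(\xi)=\prod_{j=1}^T\cos^2\pi\theta_j\xi$ satisfies:

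{\rm(i)} Every residue class modulo $M$ contains a $k\in\E_N$ such that $w(x+k)\ge e^{-21}$ for all $x\in[0,1]$.

{\rm(ii)} If $x\in[0,1]$ and $\psi:\Z_N\to{\mathbb C}$ is supported on at most $N/M$ points, then
$$\sum_{k\in\Z_N:\ w(x+k)\ge\eps}|\widehat\psi(k)|^2\le C_\eps M^{-49/50}\sum_{k\in\Z_N}|\widehat\psi(k)|^2 .$$
\end{lem}

\begin{proof}
Let $K$ be a large multiple of $M$. Below, $o(1)$ refers to $K\to\infty$ with $M$ and $\eps$ fixed. Put $N=K^{M+1}$ and
$$k_j=K^j+j,\quad \vartheta_j=K^{-j-1}\quad(1\le j\le M),\qquad k_0=1,\quad\vartheta_0=K^{-1}-\sum_{j=1}^Mj\vartheta_j .$$
The list $\theta_1,\ldots,\theta_T$ consists of $K^2$ copies of each of $\vartheta_0,\ldots,\vartheta_M$.

(i) For $1\le i\le M$ and $x\in[0,1]$ we have, modulo $1$,
$$\vartheta_0(x+k_i)\equiv\frac{x+o(1)}K,\qquad\vartheta_j(x+k_i)\equiv\frac{\one_{j=i}+o(1)}K\quad(1\le j\le M).$$
Hence $w(x+k_i)=e^{-\pi^2(1+x^2)}+o(1)\ge e^{-21}$. Also $k_i\equiv i\pmod M$.

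(ii) Suppose that $w(x+k)\ge\eps$. Write $\vartheta_j(x+k)\equiv\tau_j/K\pmod1$ with $|\tau_j|\le K/2$. Since $\cos^2\pi t\le e^{-\|t\|^2}$, we get $\sum_j\tau_j^2\le\ell:=\log(1/\eps)$. Put $u_0=\tau_0+\sum_{j\ge1}j\tau_j$, and $u_j=\tau_j$ for $j\ge1$. Then
$$x+k\equiv u_jK^j\pmod{K^{j+1}}\qquad(0\le j\le M).$$
So $n_j=u_j-u_{j-1}/K$ for $j\ge1$ and $n_0=u_0-x-\sum_{j\ge1}jn_j$ are integers. Telescoping gives $k\equiv\sum_{j=0}^Mn_jk_j\pmod N$. We have $n_0=\tau_0-x+o(1)$ and $n_j=\tau_j+o(1)$ for $j\ge1$. As $|n_j|\le n_j^2$, it follows that $\sum_j|n_j|\le R:=2\ell+4$. Thus $k$ belongs to
$$W=\Big\{\sum_{j=0}^Mn_jk_j:\ n\in\Z^{M+1},\ \sum_j|n_j|\le R\Big\}\subset\Z_N .$$

For large $K$, no nonzero $n$ with $\sum_j|n_j|\le100R$ satisfies $\sum_jn_jk_j\equiv0\pmod N$. Let $f$ be the function on $\Z_N$ with $\widehat f=\one_W\widehat\psi$. Expanding $|f|^2$ and $|f|^{100}$ shows that $f$ has the same normalized $L^2$ and $L^{100}$ norms as the polynomial on $\T^{M+1}$ with the same coefficients. By H\"older's inequality on the support of $\psi$ and \eqref{eq2.2},
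$$\|f\|_2^2=\langle\psi,f\rangle\le\|\psi\|_2\,M^{-49/100}\|f\|_{100}\le10^RM^{-49/100}\|\psi\|_2\|f\|_2 .$$
This proves (ii) with $C_\eps=100^R$.
\end{proof}

\subsection{The measure}
Put $\eps_n=2^{-n-2}$ and $\gamma_0=1/4$. For $n=1,2,\ldots$ let $J_n=\lceil1/\gamma_{n-1}\rceil$, and choose a multiple $m_n$ of $2J_n$ with
\begin{equation}\label{eq3.1}
C_{\eps_n}e^{-m_n/100}\le\eps_n .
\end{equation}
Apply Lemma \ref{lem3.1} to $\eps_n$ and $M_n=2^{m_n}$ to obtain $N_n$, $T_n$, $\theta_{n,j}$ and $w_n$. Then put $\gamma_n=\eps_n2^{-T_n-2}$.

Next, starting from a positive integer $P_0$, define the scales
$$U_n=g_nP_{n-1},\qquad V_n=h_nN_nU_n,\qquad P_n=2^{T_n}V_n ,$$
where $g_n$ is a positive multiple of $n!\,P_{n-1}$ and $h_n$ is a positive multiple of $n!\,N_nU_n$. {\it Stage $n$} consists of the two {\it blocks} of numbers
\begin{equation}\label{eq3.2}
\frac{s_{n,i}}{P_{n-1}}+\frac1{2^iU_n}\quad(1\le i\le m_n),\qquad\quad\frac{\theta_{n,j}}{U_n}+\frac1{2^jV_n}\quad(1\le j\le T_n).
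\end{equation}
Here $s_{n,2i-1}=s_{n,2i}$ is the element of $\{1,\ldots,J_n\}$ congruent to $i$ modulo $J_n$. The sum $\Sigma_n$ of the numbers in stage $n$ is at most $(m_nJ_n+1)/P_{n-1}+(1+\sum_j\theta_{n,j})/U_n$, and these numerators are already fixed. So we can take $P_0,g_1,h_1,g_2,\ldots$ successively so large that
\begin{equation}\label{eq3.3}
\Sigma_n\le\frac{2^{-n-2}}{N_{n-1}U_{n-1}}\qquad(n\ge1,\ N_0=U_0=1).
\end{equation}

List the numbers \eqref{eq3.2}, stage by stage, as $a_k=t_k/B_k$, where $B_k$ is $2^iU_n$ or $2^jV_n$. With $B_0=1$, each $b_k=B_k/B_{k-1}$ is an even integer. In the first block $t_k\equiv1\pmod{2g_n}$, and in the second $t_k\equiv1\pmod{2h_n}$. Therefore
\begin{equation}\label{eq3.4}
\gcd(t_k,\,n!\,B_k)=1\qquad\text{if $a_k$ belongs to stage $n$}.
\end{equation}
Define
$$\mu=\delta_{\{0,a_1\}}\ast\delta_{\{0,a_2\}}\ast\cdots .$$
The $a_k$ have distinct $2$-adic valuations and $\sum_ka_k\le1/4$. Arranging them in decreasing order as $1/(\beta_1\cdots\beta_n)$, we see that $\mu$ has both forms required in Theorem \ref{th1.2}.

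Let $A_n$ and $A_n'$ be the sets of subset sums of the first and second blocks of stage $n$, and put
$$E_n=\{\xi\in\R:\|\xi/P_n\|<\gamma_n\}.$$

\begin{lem}\label{lem3.2}
{\rm(i)} If $\xi\notin E_{n-1}$, then $|m_{A_n}(\xi)|^2\le e^{-m_n/40}$.

{\rm(ii)} For all $\xi$, we have $\big||m_{A_n'}(\xi)|^2-w_n(\xi/U_n)\big|\le\pi2^{T_n}\|\xi/P_n\|$.
\end{lem}

\begin{proof}
(i) Put $\alpha=\xi/P_{n-1}$ and $\phi_i=s_{n,i}\alpha+\xi/(2^iU_n)$. Then
$$|m_{A_n}(\xi)|^2=\prod_i\cos^2\pi\phi_i\le\exp\Big(-\sum_i\sin^2\pi\phi_i\Big).$$
Since $2\phi_{2i}-\phi_{2i-1}=s_{n,2i}\alpha$, we have
$$\sin^2\pi s_{n,2i}\alpha\le5(\sin^2\pi\phi_{2i-1}+\sin^2\pi\phi_{2i}).$$
The mean of $\sin^2\pi s\alpha$ over $1\le s\le J_n$ is at least $\frac12-\frac1{4J_n\|\alpha\|}\ge\frac14$. Hence $\sum_i\sin^2\pi\phi_i\ge m_n/40$.

(ii) The $j$th factor of $|m_{A'_n}(\xi)|^2$ is $\cos^2\pi(\theta_{n,j}\xi/U_n+2^{T_n-j}\xi/P_n)$, and $\cos^2\pi t$ is $1$-periodic and $\pi$-Lipschitz.
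\end{proof}

\subsection{The measure is spectral}
We use the equi-positivity argument of \cite{S,AFL}. Write $\mu=\rho_n\ast\omega_n$, where $\rho_n$ contains all factors up to the end of the first block of stage $n$. Then $\widehat{\rho_n}$ has period $M_nU_n$.

Let $\lambda=U_nl+\lambda_0$ be an integer, with $\lambda_0\in\E_{U_n}$. Take $k\equiv l\pmod{M_n}$ as in Lemma \ref{lem3.1}(i), and put $\lambda'=U_nk+\lambda_0$. Then $\lambda'\equiv\lambda\pmod{M_nU_n}$. For $\xi\in[0,1]$ we have $0\le\xi+\lambda'\le N_nU_n$, and Lemma \ref{lem3.2}(ii) gives $|m_{A_n'}(\xi+\lambda')|^2\ge e^{-21}-\pi/h_n$. By \eqref{eq3.3}, the later stages contribute to $|\widehat{\omega_n}(\xi+\lambda')|$ a factor of at least $1-\pi2^{-n-2}\ge1/2$. So, for all large $n$,
\begin{equation}\label{eq3.5}
|\widehat{\omega_n}(\xi+\lambda')|^2\ge e^{-23}\qquad(\xi\in[0,1]).
\end{equation}

If $\Gamma\subset\Z$ is a spectrum of the convolution of the first $k$ factors, then $\Gamma+\{0,B_{k+1}/2\}$ is a spectrum for the first $k+1$ factors. Indeed, it is a bi-zero set of the right size. We can therefore construct $n_1<n_2<\cdots$ and spectra $\Lambda_i\subset\Z$ of $\rho_{n_i}$, with $\Lambda_i\subset\Lambda_{i+1}$, such that \eqref{eq3.5} holds for $n=n_i$ and all $\lambda'\in\Lambda_i$. To do so, start from $\Lambda_0=\{0\}$. Take $n_{i+1}$ so large that \eqref{eq3.5} holds for the elements of $\Lambda_i$, which is possible because $\widehat{\omega_n}\to1$ locally uniformly. Extend $\Lambda_i$ to a spectrum of $\rho_{n_{i+1}}$, and replace each new element $\lambda$ by $\lambda'$.

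The union $\Lambda=\bigcup_i\Lambda_i$ is a bi-zero set of $\mu$. For $\xi\in[0,1]$,
$$1=\sum_{\lambda\in\Lambda}\one_{\Lambda_i}(\lambda)\,|\widehat{\rho_{n_i}}(\xi+\lambda)|^2 .$$
Each term tends to $|\widehat\mu(\xi+\lambda)|^2$ as $i\to\infty$, and is at most $e^{23}$ times this limit. By dominated convergence, $Q_\Lambda=1$ on $[0,1]$. By Theorem \ref{th2.1}, $\Lambda$ is a spectrum of $\mu$.

\subsection{The measure is not a factor}
Suppose that $\mu\ast\nu=\LL_\Omega$, where $\Omega$ is a fundamental domain of $L\Z$. We do not assume that $\Omega$ is bounded. In the next two lemmas, $(A,S,m)$ stands for either $(A_n,U_n,m_n)$ or $(A_n',V_n,T_n)$. In both cases the dilate $SA$ is $2^m$-complete.

\begin{lem}\label{lem3.3}
For all large $n$ there is a measurable set $H$ such that $\one_\Omega=\sum_{a\in A}\one_{H+a}$ and
$$|H\cap(H+t)|=0\qquad\text{for all }t\in\tfrac1{2^mS}\Z\setminus\tfrac1S\Z .$$
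\end{lem}

\begin{proof}
Let $I$ be a finite set of indices and $A_I=\sum_{k\in I}\{0,a_k\}$, which is a direct sum. Delete the factors indexed by $I$ from $\mu\ast\nu$. What remains is absolutely continuous, and a suitable multiple $h_I\ge0$ of its density satisfies
$$\one_\Omega=\sum_{a\in A_I}h_I(\cdot-a).$$
Take $B$ with $A_I\subset\frac1B\Z$. Since $|\Omega|<\infty$, both $\one_\Omega$ and $h_I$ have finite support on almost every coset of $\frac1B\Z$. Solving the equation from left to right on such a coset shows that $h_I$ is integer valued. So $h_I=\one_{H_I}$ for a set $H_I$. By construction, $H_I\subset H_{\{k\}}$ for $k\in I$.

Put $X_k=H_{\{k\}}+L\Z$. Then $X_k+a_k$ is the complement of $X_k$, so $X_k$ has periods $L$ and $2a_k$. If $L$ were irrational, $\one_{X_k}$ would be constant, which is impossible. So $L=u/v$ with positive integers $u,v$.

If $a_k$ belongs to a stage $n\ge u$, then $\gcd(2t_k,uB_k)=2$ by \eqref{eq3.4}. Hence $2/B_k$ is a period of $X_k$. As $t_k$ is odd, $X_k$ is disjoint from $X_k+j/B_k$ for every odd $j$. Now let $I$ index the block and take $H=H_I$. Every $t$ in the statement equals $j/B_k$ for some odd $j$ and some $k\in I$, and $H\subset X_k$.
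\end{proof}

Let $\sigma$ be the probability measure with density $|\widehat{\one_\Omega}|^2/|\Omega|$. For $x\in[0,1)$, let $\sigma_x$ be the distribution on $k\in\Z$ proportional to $|\widehat{\one_\Omega}(S(x+k))|^2$. These are the conditional distributions of $\sigma$ given $\xi$ modulo $S$. Define also
\begin{equation}\label{eq3.6}
\psi_x(t)=\sum_{j\in\Z}\one_H\Big(\frac{t+j}S\Big)e(-x(t+j)).
\end{equation}
This function is $1$-periodic, with Fourier coefficients $\widehat{\psi_x}(k)=S\,\widehat{\one_H}(S(x+k))$. It lies in $L^2(\T)$ for almost every $x$. By Lemma \ref{lem3.3}, its translates by the points of $2^{-m}\E_{2^m}$ have disjoint supports.

\begin{lem}\label{lem3.4}
For all large $n$, almost every $x$ with $\psi_x\ne0$, and all $k\in\Z$,
$$\sigma_x(\{k\})=2^m|m_A(S(x+k))|^2\,\frac{|\widehat{\psi_x}(k)|^2}{\|\psi_x\|_2^2},\qquad\sigma_x(k+2^m\Z)=|m_A(S(x+k))|^2 .$$
\end{lem}

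\begin{proof}
The disjointness gives $\sum_k|\widehat{\psi_x}(k)|^2e(jk/2^m)=0$ for $0<j<2^m$. So each residue class modulo $2^m$ carries the fraction $2^{-m}$ of $\|\psi_x\|_2^2$. Now use $\widehat{\one_\Omega}=2^mm_A\widehat{\one_H}$, the fact that $m_A(S(x+k))$ depends only on $k$ modulo $2^m$, and \eqref{eq2.1}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1.2}.}
It remains to reach a contradiction. Let $n$ be large, and put $W_n=\{\xi:w_n(\xi/U_n)\ge\eps_n\}$.

Consider the first block. For almost every $t$, the function $j\mapsto\psi_x(t+j/N_n)$ on $\Z_{N_n}$ is supported on at most $N_n/M_n$ points. Its $k$th Fourier coefficient is $\sum_{k'\equiv k\,(N_n)}\widehat{\psi_x}(k')e(k't)$. Applying Lemma \ref{lem3.1}(ii) and integrating in $t$, we get
$$\sum_{k\in\Z:\ w_n(x+k)\ge\eps_n}|\widehat{\psi_x}(k)|^2\le C_{\eps_n}M_n^{-49/50}\|\psi_x\|_2^2 .$$
The set $E_{n-1}$ is $U_n$-periodic. If $U_nx\notin E_{n-1}$, then Lemmas \ref{lem3.2}(i) and \ref{lem3.4} and \eqref{eq3.1} give
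$$\sigma_x\{k:U_n(x+k)\in W_n\}\le C_{\eps_n}2^{m_n/50}e^{-m_n/40}\le\eps_n .$$
Hence
\begin{equation}\label{eq3.7}
\sigma(W_n\setminus E_{n-1})\le\eps_n\,\sigma(E_{n-1}^c).
\end{equation}

Now consider the second block. Both $W_n$ and $E_{n-1}$ are $V_n$-periodic. Since $2\gamma_n<2^{-T_n}$, the integers $k$ with $V_n(x+k)\in E_n$ fill at most one class modulo $2^{T_n}$. If $V_nx\notin W_n$, that class has $\sigma_x$-measure at most $\eps_n+\pi2^{T_n}\gamma_n\le2\eps_n$, by Lemmas \ref{lem3.2}(ii) and \ref{lem3.4}. Hence
\begin{equation}\label{eq3.8}
\sigma\big(E_n\setminus(W_n\cup E_{n-1})\big)\le2\eps_n\,\sigma(E_{n-1}^c).
\end{equation}
Together, \eqref{eq3.7} and \eqref{eq3.8} give
\begin{equation}\label{eq3.9}
\sigma(E_n^c)\ge(1-3\eps_n)\,\sigma(E_{n-1}^c)\qquad\text{for all large }n .
\end{equation}

Moreover, $\sigma(E_n^c)>0$ for every $n$. Otherwise, the function \eqref{eq3.6} formed with $\Omega$ and $P_n$ in place of $H$ and $S$ would vanish for almost all $(x,t)$ with $\|x\|\ge\gamma_n$. For almost every $t$, it equals $e(-xt)$ times a trigonometric polynomial in $x$. All coefficients of this polynomial would then vanish, forcing $|\Omega|=0$.

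Since $\sum\eps_n<\infty$, \eqref{eq3.9} now shows that $\liminf\sigma(E_n^c)>0$. But $E_n$ contains $(-\gamma_nP_n,\gamma_nP_n)$, and $\gamma_nP_n\ge n!\,\eps_n/4\to\infty$. So $\sigma(E_n^c)\to0$, a contradiction. \qed

\section{Proof of Theorem \ref{th1.3}}

\subsection{Intersecting zero sets}
The first lemma removes unwanted zeros from a digit set by changing a small proportion of its digits.

\begin{lem}\label{lem4.1}
Let $A,A'\subset\frac1b\Z$ be finite sets of the same size with $\min A'+\max A'\ne\min A+\max A+\frac1b$. Then for infinitely many $q$, the set
$$A_q=A'\cup\bigcup_{i=1}^{q-1}\Big(A+\frac i{qb}\Big)$$
satisfies $\ZZ(A_q)\subset\big(\ZZ(A)\cap\ZZ(A')\big)\cup b(\Z\setminus q\Z)$.
\end{lem}

\begin{proof}
Put $F(z)=\sum_{a\in A}z^{ba}$ and $G(z)=\sum_{a\in A'}z^{ba}$. For $\xi\in\ZZ(A_q)$, let $x=e(-\xi/qb)$ and $z=x^q$. Then
$$G(z)+(x+\cdots+x^{q-1})F(z)=0 .$$
If $z=1$, this forces $x\ne1$, that is, $\xi\in b(\Z\setminus q\Z)$. Suppose that $z\ne1$ and that $F(z)$ and $G(z)$ are not both zero. Multiplying by $1-x$ gives
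$$G(z)-zF(z)=x\,(G(z)-F(z)).$$
Hence $G(z)\ne F(z)$, and $x$ is determined by $z$ independently of $q$. Comparing absolute values gives ${\rm Re}\,\Phi(z)=0$, where $\Phi(z)=(1-z)F(z)G(1/z)$.

By the hypothesis, the highest and lowest exponents of $\Phi$ do not sum to zero. So $\Phi(z)+\Phi(1/z)$ is not identically zero. Thus $(x,z)$ lies in a finite set of pairs, independent of $q$, all with $z\ne1$. If $x$ is not a root of unity, then $x^q=z$ for at most one $q$. If $x$ is a root of unity, then $x^q\ne z$ whenever its order divides $q$. So every sufficiently large multiple $q$ of these finitely many orders works.
\end{proof}

\subsection{One level of the construction}
In this section all implied constants are absolute.

\begin{prop}\label{prop4.2}
Let $s\ge1$ be an integer and $0<\eta\le1/14$. There are an integer $b\ge2$, finite sets $C,D\subset\frac1b\Z$ and a number $c\in\frac1b\Z\cap(0,1)$ with the following properties.

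{\rm(i)} The sum $C+D$ is direct and $b$-complete. Every point of $C\cup D$ has the form $js+t$ with $j\in\Z$ and $|j|+|t|=O(1)$.

{\rm(ii)} We have $\Delta_{\delta_C}(2c)=O(\eta)$ and $\Delta_{\delta_D}(1/b)=O(\eta)$. For every probability measure $\rho$,
$$\Delta_{\rho\ast\delta_C\ast\delta_D}(c)=O\big(\eta+\Delta_\rho(2s)\big).$$

{\rm(iii)} $\ZZ(D)\subset\Z\setminus b\Z$, and $\delta_D$ has a spectrum in $\Z$.

{\rm(iv)} If $L\subset\Z$ is a bi-zero set of $\delta_D$ and $\|sx\|\ge1/8$, then
$$\sum_{l\in L:\ \|c(x+l)\|<1/8}|m_D(x+l)|^2\le0.998 .$$
\end{prop}

\begin{proof}
{\it Step 1: the parity conditions.} Let $[n]\in\{0,1\}$ denote the parity of $n$. For $y\in\Z^6$, with indices $i$ taken modulo $6$, put
$$\Psi(y)=\Big[\sum_iy_iy_{i+1}\Big],\qquad\phi(y_i)=\Big[\frac{y_i(y_i-1)}2\Big].$$
Define $\theta^w,\sigma^w\in\Z^6$ and $t_w\in\Z$ by the table
$$\begin{array}{c|c|c|r}
w&\theta^w&\sigma^w&t_w\\ \hline
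0&(0,0,0,0,0,0)&(1,1,1,1,1,1)&0\\
1&(1,0,1,0,0,0)&(1,-1,-1,0,-1,0)&1\\
2&(0,0,1,0,1,0)&(-1,0,1,-1,-1,0)&1\\
3&(1,0,0,0,1,0)&(-1,0,-1,0,1,-1)&-1
\end{array}$$
whose coordinates are numbered $0,\ldots,5$. Inspection shows that
\begin{equation}\label{eq4.1}
\sum_wt_w=1,\qquad\sum_{w:\ \theta^w_i=\theta}\sigma^w_i=0\quad\text{for all $i$ and }\theta\in\{0,1\}.
\end{equation}
Also, with $y'=y+\sigma^w$,
\begin{equation}\label{eq4.2}
\Psi(y')-\Psi(y)+\sum_i\theta_i^w\big(\phi(y_i')-\phi(y_i)\big)\equiv t_w\pmod2 .
\end{equation}
Indeed, for $w=0$ the value of $\Psi$ does not change. For $w=1$, the changes in $\Psi$, $\phi(y_0)$ and $\phi(y_2)$ are congruent to $y_0+y_2$, $y_0$ and $y_2+1$ respectively. The cases $w=2,3$ follow by rotating the indices.

\medskip
{\it Step 2: the set $C$ and its complements.} Choose twelve pairwise coprime integers $p_i,r_i\ge1/\eta$ and an integer $q\ge1/\eta$. Put
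$$R=\prod_ir_i,\qquad P=R\prod_ip_i,\qquad b_0=2qP,\qquad c=\frac1{b_0},$$
$$C^0=\Big\{\sum_i\Big(\frac{y_i}{p_i}+\frac{\phi(y_i)}{r_i}\Big)+s\Psi(y):\ y_i\in\E_{p_i}\Big\},\qquad C=C^0+2c\,\E_q .$$
Call $A$ a {\it complement} if $C+A$ is direct and $b_0$-complete. If $C^0+K$ is direct and $P$-complete and $v\in\frac1P\Z$, then $K+\{0,c+v\}$ is a complement. By the Chinese remainder theorem, this applies to every $R$-complete set $K$.

Put $K_{i,\theta}=\{a/r_i+\theta[a]s:a\in\E_{r_i}\}$ and $c_w=t_ws+\sum_i\sigma_i^w/p_i$. The $32$ {\it main} complements are
$$A_{w,j}=\sum_iK_{i,\theta_i^w}+\{0,c+jc_w\}\qquad(0\le w\le3,\ 1\le j\le8).$$

For $0\le i\le5$, obtain $K^i$ from $\frac1R\E_R$ by translating its subset $\frac1{r_i}\E_{r_i}$ by $1/p_i$. Modulo $1$, the set $C^0+\frac1{r_i}\E_{r_i}$ is invariant under this translation. So $C^0+K^i$ is still direct and $P$-complete. Put $K^6=\frac1R\E_R$. The seven {\it auxiliary} complements are $A^i=K^i+\{0,c\}$, $0\le i\le6$. We have
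\begin{equation}\label{eq4.3}
\ZZ(A^6)=(\Z\setminus R\Z)\cup qP(2\Z+1),
\end{equation}
and, for $k\in\Z$ and $i\le5$,
\begin{equation}\label{eq4.4}
R\,m_{K^i}(k)=R\,\one_{R\mid k}+r_i\one_{r_i\mid k}\big(e(-k/p_i)-1\big).
\end{equation}
Since $R>2r_i$, it follows that $k\notin\ZZ(A^i)$ if $r_i\mid k$ and $p_i\nmid k$.

\medskip
{\it Step 3: the set $D$.} A {\it stack} of height $N$ is a set $\bigcup_{h\in\E_N}\big(A_{(h)}+\frac h{Nb_0}\big)$ whose {\it layers} $A_{(h)}$ are complements. Its sum with $C$ is direct and $Nb_0$-complete.

Start with a stack of height $32$ whose layers are the main complements. For $i=0,\ldots,6$ in turn, apply Lemma \ref{lem4.1} to the current stack $A$, of height $N'$ say, and to
$$A'=A^i+\tfrac1{N'b_0}\E_{N'},$$
with the parameter of that lemma at least $1/\eta$. If necessary, first translate $A'$ by $1$ so that the hypothesis of the lemma holds. Each application produces a stack. Let $D$ be the last one, let $N$ be its height, and put $b=Nb_0$. Then (i) holds. The proportion of auxiliary layers is at most $7\eta\le1/2$, and the main complements occur equally often.

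At each step $\ZZ(A')=\ZZ(A^i)\cup b_0(\Z\setminus N'\Z)$. So induction gives
\begin{equation}\label{eq4.5}
\ZZ(D)\subset\bigcap_{i=0}^6\ZZ(A^i)\ \cup\ b_0(\Z\setminus N\Z).
\end{equation}
By Step 2, $\ZZ(D)\subset\Z\setminus b\Z$, and every $k\in\ZZ(D)$ satisfies
\begin{equation}\label{eq4.6}
r_i\mid k\ \Longrightarrow\ p_i\mid k\quad(0\le i\le5),\qquad\quad R\mid k\ \Longrightarrow\ qP\mid k .
\end{equation}

The set $(P/R)\E_R+\{0,qP\}+b_0\E_N$ has $2RN=\#D$ elements. Each nonzero difference of its elements either lies in $b_0(\Z\setminus N\Z)$ or is a zero of $m_A$ for every layer $A$; for the auxiliary layers use \eqref{eq4.3} and \eqref{eq4.4}. In both cases it lies in $\ZZ(D)$. This proves (iii).

\medskip
{\it Step 4: proof of {\rm(ii)}.} The bound for $\delta_C$ is clear. The bound for $\delta_D$ follows from the form of the set $A_q$ in the last application of Lemma \ref{lem4.1}. By convexity, it suffices to prove the third bound with a main complement $A_{w,j}$ in place of $D$.

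Let $\rho_1$ be the convolution of $\rho$, $\delta_{C^0}$ and the six measures $\delta_{K_{i,\theta_i^w}}$. It is the average of the translates of $\rho$ by
$$z(y,a)=\sum_i\Big(\frac{y_i}{p_i}+\frac{\phi(y_i)+a_i}{r_i}\Big)+s\Big(\Psi(y)+\sum_i\theta_i^w[a_i]\Big),$$
where $y_i\in\E_{p_i}$ and $a_i\in\E_{r_i}$. Put $y'=y+\sigma^w$ and $a_i'=a_i+\phi(y_i)-\phi(y_i')$. The map $(y,a)\mapsto(y',a')$ is injective, and it sends all but a proportion $O(\eta)$ of the parameter box into the box. By \eqref{eq4.2},
$$z(y',a')-z(y,a)-c_w\in\{0,\pm2s,\pm4s\}.$$
Therefore $\Delta_{\rho_1}(c_w)=O(\eta')$, where $\eta'=\eta+\Delta_\rho(2s)$.

Put $\rho_2=\rho_1\ast\delta_{2c\E_q}$ and $v=c+jc_w$. Then $\Delta_{\rho_2}(2v)\le2\eta+16\Delta_{\rho_1}(c_w)=O(\eta')$. Finally, $\rho_3=\rho_2\ast\delta_{\{0,v\}}=\rho\ast\delta_C\ast\delta_{A_{w,j}}$ satisfies
$$\Delta_{\rho_3}(c)\le\Delta_{\rho_3}(v)+8\Delta_{\rho_3}(c_w)\le\tfrac12\Delta_{\rho_2}(2v)+8\Delta_{\rho_1}(c_w)=O(\eta').$$

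\medskip
{\it Step 5: proof of {\rm(iv)}.} Let $L'$ be a set of representatives modulo $b_0$ of the elements $l\in L$ with $\|c(x+l)\|<1/8$. Two elements of $L'$ cannot differ by an odd multiple of $qP=1/(2c)$. By \eqref{eq4.6}, the elements of $L'$ are therefore distinct modulo $R$.

The elements of $L$ are distinct modulo $b$, and Parseval's identity on $\Z_N$ gives
$$\sum_{h\in\E_N}|m_D(x+l+hb_0)|^2=\frac1N\sum_{h\in\E_N}|m_{A_{(h)}}(x+l)|^2 .$$
So the sum in (iv) is at most the average, over the layers $A$, of
$$S(A)=\sum_{l\in L'}|m_A(x+l)|^2 .$$
By \eqref{eq4.5}, $L'$ is a bi-zero set for each auxiliary layer, so $S(A)\le1$ for those layers.

By \eqref{eq4.6}, there are functions $f_i:\Z_{r_i}\to\Z_{p_i}$ such that $l\equiv f_i(l\bmod r_i)\pmod{p_i}$ for all $l\in L$. By \eqref{eq2.1}, $k\mapsto|m_{K_{i,\theta}}(x+k)|^2$ is a probability distribution on $\Z_{r_i}$. Let $k_{i,\theta}$ be twelve independent random variables with these distributions, and put
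$$Y_w=c_wx+\sum_i\frac{\sigma_i^w}{p_i}f_i(k_{i,\theta_i^w})\pmod1 .$$
If $l\in L'$ and $l\equiv k_{i,\theta_i^w}\pmod{r_i}$ for all $i$, then $c_w(x+l)\equiv Y_w\pmod 1$. If in addition $\|jY_w\|\ge1/4$, then $\|(c+jc_w)(x+l)\|\ge1/8$. Now
$$|m_{A_{w,j}}(x+l)|^2=\cos^2\big(\pi(c+jc_w)(x+l)\big)\prod_i|m_{K_{i,\theta^w_i}}(x+l)|^2,$$
and the elements of $L'$ are distinct modulo $R$. We conclude that
$$S(A_{w,j})\le1-\sin^2(\pi/8)\,{\mathbb P}\big(\|jY_w\|\ge1/4\big).$$

By \eqref{eq4.1}, $\sum_wY_w\equiv sx\pmod1$ for every outcome. So some $w$ has $\|Y_w\|\ge1/32$, and then $\|jY_w\|\ge1/4$ for some $j\le8$. The $32$ probabilities above thus sum to at least $1$. At least half of the layers are main, so the average of $S(A)$ is at most $1-\sin^2(\pi/8)/64<0.998$.
\end{proof}

\subsection{The infinite convolution}

\

\noindent{\bf Proof of Theorem \ref{th1.3}.}
Put $d=7000$, $\eta_n=2^{-n-4}$ and $n^-=\lfloor(n-1)/d\rfloor$ for $n\ge1$. Each $m\ge0$ equals $n^-$ for exactly $d$ values of $n$, all larger than $m$.

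Start with $B_0=\kappa_0=1$. At step $n$, apply Proposition \ref{prop4.2} with $\eta_n$ and the integer $s_n=B_{n-1}\kappa_{n^-}$. This gives $b_n,C_n,D_n,c_n$. Set
$$B_n=b_nB_{n-1},\qquad\kappa_n=\frac{c_n}{B_{n-1}}\in\frac1{B_n}\Z,\qquad\D_n=b_nD_n,\qquad{\mathcal C}_n=b_nC_n .$$
The points of $\D_n/B_n$ and ${\mathcal C}_n/B_n$ are $O(\kappa_{n^-}+1/B_{n-1})$, and this bound is summable. So $\mu=\mu_{{\bf b},{\bf D}}$ and $\nu=\mu_{{\bf b},{\bf C}}$ exist and have compact support. Let $\mu_n$ and $\nu_n$ be the convolutions of their first $n$ factors. The last sentence of the theorem follows from parts (i) and (iii) of the proposition.

\medskip
{\it The measure $\mu$ is a factor.} The measure $\tau_n=\mu_n\ast\nu_n$ is uniform on a $B_n$-complete set. Hence $\tau_n\ast\LL_{[0,1/B_n]}=\LL_{\Omega_n}$ for a fundamental domain $\Omega_n$ of $\Z$, and these sets are uniformly bounded.

By (i), we have $C_n+D_n+[0,1/b_n)=\{t+k(t):0\le t<1\}$, where $k(t)=js_n+j'$ with bounded integers $j,j'$. Therefore
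$$\|\one_{\Omega_n}-\one_{\Omega_{n-1}}\|_1\le\int_0^1\Delta_{\tau_{n-1}}\Big(\frac{k(t)}{B_{n-1}}\Big)dt=O\Big(\Delta_{\tau_{n-1}}(\kappa_{n^-})+\Delta_{\tau_{n-1}}\Big(\frac1{B_{n-1}}\Big)\Big).$$
Let $n$ be so large that $m=n^-$ and $m^-$ are positive. By (ii), $\Delta_{\tau_{n-1}}(1/B_{n-1})=O(\eta_{n-1})$, and
$$\Delta_{\tau_{n-1}}(\kappa_m)\le\Delta_{\tau_m}(\kappa_m)=O\big(\eta_m+\Delta_{\tau_{m-1}}(2\kappa_{m^-})\big)=O(\eta_m+\eta_{m^-}).$$
These bounds are summable in $n$. So $\one_{\Omega_n}$ converges in $L^1$, and the limit is the indicator function of a bounded fundamental domain $\Omega$ of $\Z$. Since $\LL_{\Omega_n}\to\mu\ast\nu$ weakly, we obtain $\mu\ast\nu=\LL_\Omega$.

\medskip
{\it The measure $\mu$ is not spectral.} Let $\Lambda$ be a bi-zero set of $\mu$ containing $0$. The zero set of $\widehat\mu$ is $\bigcup_nB_{n-1}\ZZ(D_n)$. By (iii), $\Lambda\subset\Z$. Moreover, if two elements of $\Lambda$ are congruent modulo $B_{n-1}$ but not modulo $B_n$, then their difference lies in $B_{n-1}\ZZ(D_n)$.

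Call an integer $\lambda$ {\it active at $m$} if $\|\kappa_m(\lambda+\frac12)\|\ge\frac18$. This depends only on $\lambda$ modulo $B_m$. Every integer is active at $0$, and is active at only finitely many $m$. Put $z=0.999$, so that $z^d\le0.001$, and define
$$\ell_n(\lambda)=\#\{k>n:\ k^-\le n,\ \lambda\text{ is active at }k^-\},$$
$$S_n=\sum_{\lambda\in\Lambda\bmod B_n}\big|\widehat{\mu_n}(\lambda+\tfrac12)\big|^2z^{\ell_n(\lambda)} .$$
The sum has one term for each class modulo $B_n$ that meets $\Lambda$. We have $S_0=z^d$ and
$$\ell_n(\lambda)=\ell_{n-1}(\lambda)-\one_{\lambda\text{ active at }n^-}+d\,\one_{\lambda\text{ active at }n}.$$

We claim that $S_n\le S_{n-1}$. Fix $\lambda\in\Lambda$ and put $x=(\lambda+\frac12)/B_{n-1}$. The classes modulo $B_n$ that meet $\Lambda\cap(\lambda+B_{n-1}\Z)$ are represented by $\lambda+B_{n-1}L$, where $L\subset\Z$ is a bi-zero set of $\delta_{D_n}$. Their total contribution to $S_n$ equals the contribution of $\lambda$ to $S_{n-1}$ multiplied by
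$$\sum_{l\in L}|m_{D_n}(x+l)|^2\,z^{\,d\,\one_{\|c_n(x+l)\|\ge1/8}\,-\,\one_{\|s_nx\|\ge1/8}} .$$
If $\|s_nx\|<1/8$, this is at most $1$ by Theorem \ref{th2.1}. Otherwise it is at most $z^{-1}(0.998+z^d)\le1$ by (iv). The claim follows.

Let $\Lambda'\subset\Lambda$ be finite. For large $n$, its elements are distinct modulo $B_n$ and $\ell_n$ vanishes on it. Since $|\widehat\mu|\le|\widehat{\mu_n}|$, we get $\sum_{\lambda\in\Lambda'}|\widehat\mu(\lambda+\frac12)|^2\le S_n\le0.001$. Thus $Q_\Lambda(\frac12)\le0.001$, and $\Lambda$ is not a spectrum. Any spectrum could be translated to contain $0$, so $\mu$ has none.

\medskip
Finally, replace $b_1$ by $Mb_1$ and ${\mathcal C}_1$ by ${\mathcal C}_1+b_1\E_M$. This only dilates $\mu$ and preserves all the properties above, while $\Omega$ becomes $(\Omega+\E_M)/M$. For large $M$, this fundamental domain contains $[\eps,1-\eps]$ and is contained in $[-\eps,1+\eps]$. \qed

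\section{Open Questions}

Gabardo and Lai \cite{GL} showed that their conjecture would imply Fuglede's original conjecture on the line. Our examples close that route, but they do not decide the original conjecture. Nor do they decide the question in \cite{ALZ} of whether the iterated digit sets of a spectral Cantor-Moran measure must tile $\Z$.

In both of our examples with integer ratios, $\max_{a\in\D_n}|a|/b_n$ is unbounded, and the proofs rely on this. Also, the digit sets in Theorem \ref{th1.3} are far from consecutive. This leaves two questions.

\medskip
{\bf Qu 1:} Does the generalized Fuglede's conjecture hold for Cantor-Moran measures generated by admissible pairs when $\max_{a\in\D_n}|a|/b_n$ is bounded?

\medskip
{\bf Qu 2:} Let the $\D_n$ be consecutive digit sets and let the $b_n>1$ be real. If $\mu_{{\bf b},{\bf D}}$ is a factor, must it be spectral?

\begin{thebibliography}{99}
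\bibitem{AFL} L.-X. An, X.-Y. Fu and C.-K. Lai, On spectral Cantor-Moran measures and a variant of Bourgain's sum of sine problem, Adv. Math. 349 (2019), 84--124.
\bibitem{AH} L.-X. An and X.-G. He, A class of spectral Moran measures, J. Funct. Anal. 266 (2014), 343--354.
\bibitem{ALZ} L.-X. An, Q. Li and M.-M. Zhang, The generalized Fuglede's conjecture holds for a class of Cantor-Moran measures, arXiv preprint, May 2024.
\bibitem{BCEEP} J. Barrett, C. M. Caves, B. Eastin, M. B. Elliott and S. Pironio, Modeling Pauli measurements on graph states with nearest-neighbor classical communication, Phys. Rev. A 75 (2007), 012103.
\bibitem{BGK} S. Bravyi, D. Gosset and R. K\"onig, Quantum advantage with shallow circuits, Science 362 (2018), 308--311.
\bibitem{CDL} Y.-S. Cao, Q.-R. Deng and M.-T. Li, Spectrality of Moran-type measures generated by two-element and three-element digit sets, arXiv:2607.23071.
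\bibitem{DL} Q.-R. Deng and M.-T. Li, Spectrality of Moran-type self-similar measures on $\R$, J. Math. Anal. Appl. 506 (2022), 125547.
\bibitem{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.
\bibitem{GL} J.-P. Gabardo and C.-K. Lai, Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution, J. Fourier Anal. Appl. 20 (2014), 453--475.
\bibitem{GHZ} D. M. Greenberger, M. A. Horne and A. Zeilinger, Going beyond Bell's theorem, in: Bell's Theorem, Quantum Theory and Conceptions of the Universe, Kluwer, 1989, 69--72.
\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, J. Anal. Math. 75 (1998), 185--228.
\bibitem{KV} S. Khot and N. K. Vishnoi, The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$, J. ACM 62 (2015), Art. 8.
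\bibitem{KM1} M. N. Kolountzakis and M. Matolcsi, Tiles with no spectra, Forum Math. 18 (2006), 519--528.
\bibitem{KM2} M. N. Kolountzakis and M. Matolcsi, Complex Hadamard matrices and the spectral set conjecture, Collect. Math. Vol. Extra (2006), 281--291.
\bibitem{M} N. D. Mermin, Quantum mysteries revisited, Amer. J. Phys. 58 (1990), 731--734.
\bibitem{S} R. S. Strichartz, Mock Fourier series and transforms associated with certain Cantor measures, J. Anal. Math. 81 (2000), 209--238.
\bibitem{Sz} S. Szab\'o, A type of factorization of finite abelian groups, Discrete Math. 54 (1985), 121--124.
\bibitem{T} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, Math. Res. Lett. 11 (2004), 251--258.
\bibitem{W} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, J. Funct. Anal. 37 (1980), 218--234.
\bibitem{WX} S. Wu and Y. Xiao, Integer tile and spectrality of Cantor-Moran measures with equidifferent digit sets, arXiv:2410.21626.
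\bibitem{Z} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, arXiv:2607.15632.
\end{thebibliography}
\end{document}
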